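\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\DeclarePairedDelimiter{\norm}\lVert\rVert
\DeclarePairedDelimiter{\ip}\langle\rangle
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}{Remark}

\title{\sc Radiative Damping of Solitary Waves in Weakly Disordered Fermi--Pasta--Ulam--Tsingou Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
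\maketitle

\begin{abstract}
We prove that a solitary wave in an FPUT lattice with mass or spring disorder of strength $\sigma$ loses energy according to a closed differential equation on the timescale $\sigma^{-2}$. The loss rate is given by a Fermi golden rule and is strictly positive for independent random masses. The law holds until the wake has collected an explicit amount of energy that does not depend on $\sigma$. For independent disorder the error is of order $\sigma$ with Gaussian tails. The results apply to near-sonic waves for generic potentials and to Toda solitons of any size.
\end{abstract}

\section{Introduction}

The aim of this paper is to prove that weak disorder drains the energy of a solitary wave at the rate predicted by second order perturbation theory. We work with the Fermi--Pasta--Ulam--Tsingou (FPUT) lattice
\begin{equation}\label{eq:fput}
\begin{aligned}
\dot r_j&=(1+\sigma b_2\kappa_{j+1})p_{j+1}-(1+\sigma b_2\kappa_j)p_j,\\
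\dot p_j&=V'(r_j)-V'(r_{j-1})+\sigma b_1(\kappa_jr_j-\kappa_{j-1}r_{j-1}),
\end{aligned}
\qquad j\in\Z,
\end{equation}
where $\kappa$ is a bounded sequence and $0<\sigma\ll1$. The choice $(b_1,b_2)=(0,1)$ describes particles with masses $(1+\sigma\kappa_j)^{-1}$, while $(b_1,b_2)=(1,0)$ perturbs the linear part of the springs. For $\sigma=0$ we assume that there is a family of stable supersonic solitary waves $\Phi_c(j-ct)$ with energies $E(c)$.

\paragraph{Radiative damping}
Every site that the wave passes scatters radiation of amplitude $O(\sigma)$. One therefore expects an energy loss of order $\sigma^2$ per site, and a visible change of the wave after a time of order $\sigma^{-2}$. Attenuation by impurities has long been seen in simulations \cite{Li}. For perturbed integrable models, effective equations for the soliton parameters have been derived by inverse scattering, using an adiabatic approximation in which the feedback of the radiation is neglected \cite{Kivshar,Garnier,GA}.

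The closest earlier work is due to Hupkes, McGinnis, Westdorp and Wright \cite{HMWW}. For random springs they set up modulation equations that are valid as long as the wave stays coherent. By expanding these equations they predict the average amplitude decay, which they confirm numerically. To our knowledge, neither the coherence of the wave nor the decay law has been proved on the timescale $\sigma^{-2}$. We prove both.

\paragraph{Freezing and expansion}
Our method is adapted from the study of stochastic reaction-diffusion waves by van den Bosch, Hamster and Hupkes \cite{BHH}. They freeze the wave, split the perturbation into explicit noise-driven terms and a residual, and control the residual up to a stopping time. Corrections to the speed are then read off from the limiting averages of multilinear forms in the explicit terms. We carry this scheme over to a Hamiltonian system with quenched disorder by writing
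\begin{equation}\label{eq:int:dec}
(r_j,p_j)(t)=\Phi_{c(t)}\big(j-\xi(t)\big)+\eta_j(t),\qquad \eta=\sigma Y+Z .
\end{equation}
Here $Y$ is linear in $\kappa$ and the residual $Z$ is $O(\sigma^2)$ near the wave. The average of a quadratic form in $(\kappa,Y)$ now produces a drift of the speed, rather than a fixed correction. We show that $c(t)$ follows $C(\sigma^2t)$, where
\begin{equation}\label{eq:int:law}
\frac{\mathrm d}{\mathrm d\tau}E(C)=-C\,\cD(C).
\end{equation}
For independent centred disorder, $\cD(c)$ is the variance of $\kappa_0$ times the energy that a single unit impurity scatters in the linear approximation.

\paragraph{The wake}
In contrast to the dissipative setting, the perturbation $\eta$ does not remain small. It stores all the energy that the wave has lost, so its $\ell^2$-norm becomes of order one. We therefore use two exponentially weighted norms that move with the wave. Linear stability controls the norm with the steeper weight, up to the square of the other norm. The other norm is controlled by a nonlinear energy inequality. This requires no smallness, only that the wake transports energy more slowly than the wave travels.

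Conservation of energy guarantees this last condition up to an explicit time $\tau_*\sigma^{-2}$. Beyond that time our result is conditional, because we cannot exclude that the wake refocuses into a faster wave. In particular, we make no claim about the complete decay of the wave as $\sigma^2t\to\infty$.

\paragraph{Broader context}
The use of exponential weights goes back to Pego and Weinstein \cite{PW}, and the modulation framework for lattices is that of Friesecke and Pego \cite{FP2}. Our energy inequality is a lattice version of the monotonicity principle of Martel and Merle \cite{MM}. It was used for FPUT by Mizumachi \cite{Miz}, from whom we also borrow the idea of splitting off a free evolution. Golden rules for radiation damping appear in \cite{SW}. Long-wave limits of special random lattices are studied in \cite{MW}, and solitons under time-dependent noise in \cite{dBD,WH}. Our results also cover periodic sequences such as $\kappa_j=(-1)^j$, for which radiating and non-localized waves are studied in \cite{GSWW,FH}.

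\paragraph{Outline}
We state our results in \S\ref{sec:mr} and derive the linear estimates in \S\ref{sec:lin}. The expansion term and the loss rate are analyzed in \S\ref{sec:exp}. In \S\ref{sec:res} we bound the residual up to a stopping time. We average over the disorder and remove this stopping time in \S\ref{sec:avg}.

\section{Main Results}\label{sec:mr}

We write $u=(r,p)\in\ell^2=\ell^2(\Z;\R^2)$ and $(Sw)_j=w_{j+1}$. Upon setting
\[
H(u)=\sum_j\big[\tfrac12p_j^2+V(r_j)\big],\qquad J(r,p)=\big((S-1)p,(1-S^{-1})r\big),\qquad B=\mathrm{diag}(b_1,b_2),
\]
the system \eqref{eq:fput} becomes
\begin{equation}\label{eq:main}
\dot u=J\big[H'(u)+\sigma\kappa Bu\big].
\end{equation}
Here $\kappa$ acts by pointwise multiplication, and $\one_m$ will denote the indicator sequence of the site $m$. Since $J$ is skew-symmetric, $H(u)+\sigma\sum_j\kappa_jh(u_j)$ is conserved, where $h(r,p)=\frac12(b_1r^2+b_2p^2)$. We use the norms
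\[
\norm{w}_{\omega,\xi}^2=\sum_je^{2\omega(j-\xi)}|w_j|^2
\]
and write $\ell^2_\omega$ for the corresponding space. For $\omega>0$ the operator $J$ is invertible on $\ell^2_{-\omega}$, with
$J^{-1}(r,p)=\big(\sum_{k\le0}S^kp,\sum_{k\le-1}S^kr\big)$.

\subsection{Assumptions}

Our first two conditions concern the potential and the solitary waves of the homogeneous lattice.

\begin{itemize}
\item[(HV)] We have $V\in C^4(\R)$ with $V''>0$, $V(0)=V'(0)=0$ and $V''(0)=1$.
\item[(HTw)] There are an open interval $\cI\subset(1,\infty)$ and profiles $\Phi_c=(r_c,p_c):\R\to\R^2$ for $c\in\cI$, so that $U(c,\xi)_j=\Phi_c(j-\xi)$ satisfies
\begin{equation}\label{eq:tw}
c\,\partial_\xi U=JH'(U).
\end{equation}
For each $c_*\in\cI$ there is $a_*>0$ so that $U$ is $C^2$-smooth into $\ell^2_{a_*}\cap\ell^2_{-a_*}$ for $c$ near $c_*$ and $\xi\in\R$. The energy $E(c)=H(U(c,\xi))$, which does not depend on $\xi$, has $E'\neq0$ on $\cI$.
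\end{itemize}

The adjoint modes $\zeta_1=J^{-1}\partial_\xi U=c^{-1}H'(U)$ and $\zeta_2=J^{-1}\partial_cU$ satisfy
\begin{equation}\label{eq:gram}
\ip{\zeta_1,\partial_\xi U}=0,\qquad \ip{\zeta_1,\partial_cU}=-\ip{\zeta_2,\partial_\xi U}=E'(c)/c .
\end{equation}
For $0<\omega\le a_*$ there is hence a projection $P=P(c,\xi)$ on $\ell^2_\omega$ with range $\mathrm{span}\{\partial_\xi U,\partial_cU\}$ and kernel $\{w:\ip{\zeta_1,w}=\ip{\zeta_2,w}=0\}$.

\begin{itemize}
\item[(HS)] For each $c_*\in\cI$ there are $M_*,\beta_*>0$ so that every $\ell^2_{a_*}$-valued solution of $\dot w=JH''(U(c_*,c_*t))w$ with $P(c_*,c_*t)w(t)=0$ satisfies
\[
\norm{w(t)}_{a_*,c_*t}\le M_*e^{-\beta_*(t-t')}\norm{w(t')}_{a_*,c_*t'},\qquad t\ge t'.
\]
\end{itemize}

These are the standard hypotheses in the stability theory of lattice solitary waves \cite{FP2,Miz}. Friesecke and Pego \cite{FP1,FP2,FP3,FP4} established (HTw) and (HS) for smooth potentials with $V'''(0)\ne0$ and all speeds sufficiently close to one. Such waves have small energy, so $V$ may be modified away from the origin to meet (HV). This covers $V(r)=\frac12r^2+\frac13r^3$. For the Toda potential $V(r)=e^r-1-r$ the waves are explicit, and Mizumachi and Pego \cite{MP} established (HS) for all $c>1$. In both cases $r_c$ has a fixed sign and $E'>0$.

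Of the disorder we only require that it has an autocorrelation.

\begin{itemize}
\item[(H$\kappa$)] We have $|\kappa_j|\le1$, and the limit $\rho_k=\lim_{n\to\infty}n^{-1}\sum_{m=1}^n\kappa_m\kappa_{m+k}$ exists for each $k\in\Z$.
\end{itemize}

The limits exist for periodic and quasi-periodic sequences, and almost surely for stationary ergodic ones. The sequence $\rho$ is positive definite, so $\rho_k=\int e^{ik\varphi}\mu(\mathrm d\varphi)$ for a finite measure $\mu$ on the circle. We call $\mu$ the spectral measure of $\kappa$.

\subsection{The expansion term}

At a fixed speed $c$, the response to a unit impurity at the origin is governed by
\begin{equation}\label{eq:y}
c\,\partial_\xi y=JH''(U)y+(I-P)J\one_0BU,\qquad Py=0 .
\end{equation}
Our first result states that this response turns into a free wave $R_c$. We write $\cU_c=S^{-1}e^{-J/c}$ for the unitary operator on $\ell^2$ that moves a free wave one site to the right and delays it by the time $1/c$.

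\begin{prop}[see \S\ref{sec:exp}]\label{prop:y}
Suppose that \textnormal{(HV)}, \textnormal{(HTw)}, \textnormal{(HS)} and \textnormal{(H$\kappa$)} hold. For $c\in\cI$ and small $\omega>0$, the problem \eqref{eq:y} has a unique solution with $\sup_\xi\norm{y(c,\xi)}_{\omega,\xi}<\infty$. There is $R_c\in\ell^2$ so that $\norm{y(c,\xi)-e^{\xi J/c}R_c}_{\ell^2}\to0$ as $\xi\to\infty$. In addition, the loss rate
\begin{equation}\label{eq:D}
\cD(c)=\tfrac12\sum_{k\in\Z}\rho_k\ip{R_c,\cU_c^kR_c}
\end{equation}
is well-defined, non-negative and locally Lipschitz on $\cI$.
\end{prop}

The expansion term in \eqref{eq:int:dec} is the superposition
\begin{equation}\label{eq:Y}
Y(c,\xi)=\sum_{m\in\Z}\kappa_my_m(c,\xi),\qquad y_m(c,\xi)=S^{-m}y(c,\xi-m).
\end{equation}
The following criterion shows that the wave really does radiate.

\begin{prop}[see \S\ref{subsec:pos}]\label{prop:pos}
In the setting of Proposition \ref{prop:y}, suppose that $\int r_c\dd x\ne0$ and
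\begin{equation}\label{eq:crit}
b_1\,c\,\frac{\mathrm d}{\mathrm dc}\Big(\frac1c\int_\R r_c^2\dd x\Big)\ne b_2E'(c).
\end{equation}
Then $R_c\neq0$, and $\cD(c)>0$ whenever the support of $\mu$ is infinite.
\end{prop}

For mass disorder, \eqref{eq:crit} reads $E'(c)\ne0$ and hence always holds. For spring disorder it asks that $c^{-1}\int r_c^2$ is not stationary at $c$. For the Toda lattice this function is analytic and non-constant, so only isolated speeds are excluded. For near-sonic waves it is asymptotic to a positive multiple of $(c-1)^{3/2}$ by \cite{FP1}, so \eqref{eq:crit} holds on an open set of speeds that accumulates at one.

\subsection{The damping law}

Fix $c_0\in\cI$. We let $C(\tau)\in\cI$ be the maximal solution of \eqref{eq:int:law} with $C(0)=c_0$, defined for $0\le\tau<\tau_{\max}$, and write $X(\tau)=\int_0^\tau C$. The speed at which the wake can transport energy is measured by
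\begin{equation}\label{eq:s}
s(\epsilon)=\sup\Big\{\frac{|pV'(r)|}{\frac12p^2+V(r)}:0<\tfrac12p^2+V(r)\le\epsilon\Big\},\qquad s(0)=1.
\end{equation}
This function is continuous and non-decreasing on $[0,\infty)$. Since $c_0>1$, the time
\[
\tau_*=\sup\big\{\tau<\tau_{\max}: s\big(E(c_0)-E(C)\big)<C\text{ on }[0,\tau]\big\}
\]
is strictly positive. For example, the Toda potential has $s(\epsilon)\le1+\sqrt{\epsilon/2}$, so $\tau_*$ is not reached while the lost energy is below $2(C-1)^2$.

\begin{thm}[see \S\ref{sec:avg}]\label{thm:main}
Suppose that \textnormal{(HV)}, \textnormal{(HTw)}, \textnormal{(HS)} and \textnormal{(H$\kappa$)} hold and pick $0<\tau_1<\tau_*$. Then there are $\nu>0$ and $K>0$ so that for all sufficiently small $\sigma>0$, the solution of \eqref{eq:main} with $u(0)=U(c_0,0)$ can be written as
\[
u(t)=U\big(c(t),\xi(t)\big)+\eta(t),\qquad 0\le t\le\tau_1\sigma^{-2},
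\]
with $C^1$-functions $c$ and $\xi$ and the following properties.
\begin{itemize}
\item[(i)] We have $\norm{\eta}_{2\nu,\xi}\le K\sigma$ and $\norm{\eta-\sigma Y(c,\xi)}_{2\nu,\xi}\le K(\sigma^2+\sigma e^{-t/K})$.
\item[(ii)] The energy of the wake satisfies $|H(\eta)-E(c_0)+E(c)|\le K\sigma$.
\item[(iii)] As $\sigma\to0$ we have
\[
\mathrm{err}_\sigma:=\sup_{0\le t\le\tau_1\sigma^{-2}}\Big[|c(t)-C(\sigma^2t)|+|\sigma^2\xi(t)-X(\sigma^2t)|\Big]\to0 .
\]
\end{itemize}
\end{thm}

For independent disorder the convergence can be quantified.

\begin{thm}[see \S\ref{sec:avg}]\label{thm:iid}
Suppose that \textnormal{(HV)}, \textnormal{(HTw)} and \textnormal{(HS)} hold. Let the $\kappa_j\in[-1,1]$ be independent and identically distributed with mean zero and variance $v>0$, so that $\cD(c)=\frac v2\norm{R_c}_{\ell^2}^2$. Pick $0<\tau_1<\tau_*$. Then there is $K>0$ so that the following holds whenever $K\le\vartheta\le(K\sigma)^{-1}$. With probability at least $1-2e^{-\vartheta^2/K}$, the decomposition in Theorem \ref{thm:main} exists and satisfies (i), (ii) and $\mathrm{err}_\sigma\le\vartheta\sigma$.
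\end{thm}

\begin{remark}
For $\tau_*\le\tau_1<\tau_{\max}$ the same estimates hold up to the first time that a single bond of the wake carries an energy $\epsilon$ with $s(\epsilon)\ge c(t)-\theta$, where $\theta>0$ is any small fixed margin. This follows from Propositions \ref{prop:res} and \ref{prop:avg}. The law can thus only fail if an amount of energy of order one concentrates on one bond.
\end{remark}

As a consequence, $\sigma^{-2}$ is exactly the timescale on which orbital stability is lost.

\begin{cor}
In the setting of Theorem \ref{thm:main}, suppose that $\cD(c_0)>0$ and write
$d_\sigma(\tau)=\inf_{\xi'}\norm{u(\tau\sigma^{-2})-U(c_0,\xi')}^2_{\ell^2}$. Then there is $K>0$ so that for all small $\tau>0$ we have
\[
K^{-1}\tau\le\liminf_{\sigma\to0}d_\sigma(\tau)\le\limsup_{\sigma\to0}d_\sigma(\tau)\le K\tau .
\]
\end{cor}
\begin{proof}
By (ii) and (iii), $H(\eta)$ tends to $E(c_0)-E(C(\tau))$, which is comparable to $\tau$. Hence $\norm{\eta}_{\ell^2}^2$ is comparable to $\tau$ in the limit, while $|C(\tau)-c_0|=O(\tau)$. Choosing $\xi'=\xi$ gives the upper bound. Distant translates of $U$ are almost orthogonal, so for small $\tau$ the infimum can be restricted to bounded $|\xi'-\xi|$. For such $\xi'$, item (i) yields $\ip{\eta,U(c,\xi)-U(c_0,\xi')}=O(\sigma)$. This shows that $d_\sigma(\tau)\ge\norm{\eta}_{\ell^2}^2-O(\sigma)$.
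\end{proof}

\section{Evolution bounds}\label{sec:lin}

From now on we assume (HV), (HTw) and (HS), and fix a compact interval $\cK\subset\cI$. Constants never depend on $\sigma$, $t$, $\xi$, $c\in\cK$ or the sequence $\kappa\in[-1,1]^\Z$. Uniformity in $\xi$ follows from the identity $U(c,\xi+1)=S^{-1}U(c,\xi)$.

It is convenient to use the position $\xi$ as the evolution variable and to damp the two neutral modes. We therefore set
\[
\cA(c,\xi)=JH''\big(U(c,\xi)\big)-P(c,\xi).
\]
For a function $c(\xi)$, we write $\cT(\xi,\xi')$ for the evolution family of
\begin{equation}\label{eq:damped}
c(\xi)\,\partial_\xi w=\cA\big(c(\xi),\xi\big)w,
\end{equation}
and we use the notation $\cT_c$ when $c$ is constant. The main result of this section allows weak weights and slowly varying speeds.

\begin{prop}\label{prop:lin}
There is $a>0$ so that $U_j$ and its derivatives in $(c,\xi)$ up to order two are $O(e^{-a|j-\xi|})$. For every sufficiently small $\omega>0$ there are $M,\beta,\varepsilon_0>0$ so that
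\begin{equation}\label{eq:T}
\norm{\cT(\xi,\xi')w}_{\omega,\xi}\le Me^{-\beta(\xi-\xi')}\norm{w}_{\omega,\xi'},\qquad\xi\ge\xi',
\end{equation}
for every $C^1$-function $c(\xi)\in\cK$ with $|\partial_\xi c|\le\varepsilon_0$.
\end{prop}

We start with an energy inequality that will also be used in \S\ref{sec:res}.

\begin{lem}\label{lem:vir}
Let $\omega>0$ and let $w=(r,p)$ be a $C^1$-solution of $\dot w=JH'(w)+F$ in $\ell^2\cap\ell^2_\omega$. Suppose that $s(\frac12p_{j+1}^2+V(r_j))\le s_0$ for all $j$. Then for any $C^1$-function $\xi(t)$, the weighted energy $\mathcal N=\sum_je^{2\omega(j-\xi)}[\frac12p_j^2+V(r_j)]$ satisfies
\[
\dot{\mathcal N}\le\big[(e^{2\omega}-1)s_0-2\omega\dot\xi\,\big]\mathcal N+\norm{H'(w)}_{\omega,\xi}\norm{F}_{\omega,\xi}.
\]
\end{lem}
\begin{proof}
Writing $f_j=V'(r_j)p_{j+1}$, we have
\[
\tfrac{\mathrm d}{\mathrm dt}\big[\tfrac12p_j^2+V(r_j)\big]=f_j-f_{j-1}+H'(w)_j\cdot F_j .
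\]
After a summation by parts, the flux terms contribute at most $(e^{2\omega}-1)\sum_je^{2\omega(j-\xi)}|f_j|$ to $\dot{\mathcal N}$. By \eqref{eq:s} we have $|f_j|\le s_0[\frac12p_{j+1}^2+V(r_j)]$. Since the weight is increasing, the weighted sum of these bounds is at most $s_0\mathcal N$.
\end{proof}

The proof also applies to $V(r)=\frac12r^2$ and $w\in\ell^2_\omega$, with $s_0=1$. If $\omega>0$ is so small that $\gamma=\omega\min\cK-\frac12(e^{2\omega}-1)>0$, we obtain the free decay estimate
\begin{equation}\label{eq:free}
\norm{e^{tJ}w}_{\omega,\xi+ct}\le e^{-\gamma t}\norm{w}_{\omega,\xi},\qquad t\ge0,\quad c\in\cK .
\end{equation}

Next, we differentiate \eqref{eq:tw} with respect to $\xi$ and $c$. This shows that $\partial_\xi U$ and $\partial_cU+t\partial_\xi U$, evaluated at $\xi=ct$, solve the linearized equation $\dot w=JH''(U)w$. Applying $J^{-1}$ gives
\begin{equation}\label{eq:adj}
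c\,\partial_\xi\zeta_1=H''(U)J\zeta_1,\qquad c\,\partial_\xi\zeta_2+\zeta_1=H''(U)J\zeta_2 .
\end{equation}
Along $\xi=ct$, any solution of $\dot w=JH''(U)w+G$ therefore satisfies
\begin{equation}\label{eq:pair}
\tfrac{\mathrm d}{\mathrm dt}\ip{\zeta_1,w}=\ip{\zeta_1,G},\qquad
\tfrac{\mathrm d}{\mathrm dt}\ip{\zeta_2,w}=\ip{\zeta_2,G}-\ip{\zeta_1,w}.
\end{equation}
In particular, the linearized flow preserves both the range and the kernel of $P$.

\begin{lem}\label{lem:local}
Each $c_*\in\cI$ has a neighbourhood on which $\cT_c$ satisfies \eqref{eq:T} with $\omega=a_*$ and uniform constants.
\end{lem}
\begin{proof}
Over a time interval of length $t$, the damped flow equals the linearized flow composed with $(I-P)+e^{-t}P$. On the range of $P$ the linearized flow grows at most linearly, so the claim for $c=c_*$ follows from (HS). After conjugation with the weight $e^{a_*(j-\xi)}$, the generator of \eqref{eq:damped} is a bounded operator on $\ell^2$ that is Lipschitz in $c$, uniformly in $\xi$. Gronwall's inequality now extends the bound to nearby speeds.
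\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Cover $\cK$ by finitely many of these neighbourhoods and let $a$ be the smallest of the associated weights $a_*$. The pointwise bounds follow from (HTw). Pick $0<\omega<a$ for which \eqref{eq:free} holds.

We first take $c$ constant, in the neighbourhood that belongs to $a_*$. Write $\cA=J+\mathcal V$ with $\mathcal V=J(H''(U)-I)-P$. Note that $H''(U)_j-I=O(e^{-a_*|j-\xi|})$ and that $\zeta_1,\zeta_2\in\ell^2_{-\omega}\cap\ell^2_{-a_*}$. Hence $\mathcal V$ is bounded from either of the norms $\norm{\cdot}_{\omega,\xi}$ and $\norm{\cdot}_{a_*,\xi}$ into either of them.

Split a solution of \eqref{eq:damped} as $w=w_0+w_1$, where $w_0$ is the free evolution of the initial value. By \eqref{eq:free}, $\norm{w_0}_{\omega,\xi}$ decays exponentially. The second part solves $c\,\partial_\xi w_1=\cA w_1+\mathcal Vw_0$ with zero initial value, so $\norm{w_1}_{a_*,\xi}$ decays exponentially by Lemma \ref{lem:local}. It follows that $\norm{\mathcal Vw}_{\omega,\xi}$ decays exponentially. Applying \eqref{eq:free} to $c\,\partial_\xi w=Jw+\mathcal Vw$ gives \eqref{eq:T} for constant $c\in\cK$.

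For varying $c$, pick $\ell>0$ with $Me^{-\beta\ell}\le\frac14$. On an interval of length $\ell$, freezing $c$ changes the conjugated evolution by $O(\varepsilon_0)$. For small $\varepsilon_0$ its norm is thus at most $\frac12$. Iterating and adjusting $M$ and $\beta$ completes the proof.
\end{proof}

\section{The expansion term and the loss rate}\label{sec:exp}

In this section we establish Propositions \ref{prop:y} and \ref{prop:pos}. We fix a small $\omega\le a/2$ for which \eqref{eq:T} and \eqref{eq:free} hold, and we decrease $\beta$ when needed. The central object is the quadratic form
\begin{equation}\label{eq:q}
q(c,\xi)=\ip[\big]{\partial_\xi U,\tfrac12H'''(U)[Y,Y]+\kappa BY}-c^{-1}\ip[\big]{H''(U)Y+\kappa BU,PJ\kappa BU}.
\end{equation}
We will see in \S\ref{sec:res} that $\sigma^2q$ is the energy that the wave loses per unit distance. We write $q=\sum_{m,n}\kappa_m\kappa_nq_{mn}(c,\xi)$ with a symmetric kernel.

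\subsection{The scattered wave}

\begin{lem}\label{lem:y}
The problem \eqref{eq:y} has a unique solution that is bounded in $\norm{\cdot}_{\omega,\xi}$. We have
\begin{align}
\norm{y_m(c,\xi)}_{\omega,\xi}+\norm{\partial_cy_m(c,\xi)}_{\omega,\xi}&\le Ke^{-\beta|\xi-m|},\label{eq:ybound}\\
|q_{mn}(c,\xi)|+|\partial_cq_{mn}(c,\xi)|&\le Ke^{-\beta|\xi-m|-\beta|\xi-n|},\label{eq:qbound}
\end{align}
together with $q_{m+1,n+1}(c,\xi+1)=q_{mn}(c,\xi)$.
\end{lem}
\begin{proof}
A bounded solution has $JH''(U)y=\cA y$. By \eqref{eq:T} it must therefore equal
\[
y(c,\xi)=c^{-1}\int_{-\infty}^\xi\cT_c(\xi,\xi')\big[(I-P)J\one_0BU\big](c,\xi')\dd\xi'.
\]
The source and its $c$-derivative are $O(e^{-a|\xi'|/2})$ in $\norm{\cdot}_{\omega,\xi'}$, so the integral converges and is $O(e^{-\beta|\xi|})$. It lies in the kernel of $P$, since $\cT_c$ preserves this kernel. The operator $c^{-1}\cA$ is $C^1$ in $c$, uniformly in $\xi$. Hence $\partial_cy$ solves the same damped equation with a source of size $O(e^{-\beta|\xi|})$, which gives \eqref{eq:ybound}.

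Each term of \eqref{eq:q} contains a factor of size $O(e^{-a|j-\xi|})$, which compensates two weights because $2\omega\le a$. This yields \eqref{eq:qbound}. The last identity follows from translation covariance.
\end{proof}

\begin{lem}\label{lem:flux}
There is $R_c\in\ell^2$ with $\norm{y(c,\xi)-e^{\xi J/c}R_c}_{\ell^2}\to0$ as $\xi\to\infty$. For all $m,k\in\Z$ we have
\begin{equation}\label{eq:g}
g_k(c):=\tfrac12\ip{R_c,\cU_c^kR_c}=\int_\R q_{m,m+k}(c,\xi)\dd\xi,\qquad |g_k(c)|+|g_k'(c)|\le Ke^{-\beta|k|/2}.
\end{equation}
\end{lem}
\begin{proof}
Write \eqref{eq:y} as $c\,\partial_\xi y=Jy+F$ with $F=J(H''(U)-I)y+(I-P)J\one_0BU$. By \eqref{eq:ybound} we have
\begin{equation}\label{eq:F}
|F_j(\xi)|\le Ke^{-\beta|\xi|}e^{-a|j-\xi|/2}.
\end{equation}
Using \eqref{eq:free} to discard the initial value at $-\infty$, we obtain
\begin{equation}\label{eq:duh}
y(c,\xi)=c^{-1}\int_{-\infty}^\xi e^{(\xi-\xi')J/c}F(\xi')\dd\xi'.
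\end{equation}
Since $e^{tJ}$ is unitary, this integral also converges in $\ell^2$. The first claim thus holds with $R_c=c^{-1}\int_\R e^{-\xi'J/c}F(\xi')\dd\xi'$. It follows that $y_m(c,\xi)-e^{\xi J/c}\cU_c^mR_c\to0$ as $\xi\to\infty$.

Now let $\kappa$ have finite support. Then $Y\in\ell^2$ solves
\[
c\,\partial_\xi Y=J\big[H''(U)Y+\kappa BU\big]-PJ\kappa BU .
\]
The skew-symmetry of $J$ gives
\[
\partial_\xi\Big[\tfrac12\ip{H''(U)Y,Y}+\ip{\kappa BU,Y}\Big]=q(c,\xi).
\]
The bracket vanishes as $\xi\to-\infty$. As $\xi\to\infty$ it differs from $\frac12\norm{Y}_{\ell^2}^2$ by localized terms, which vanish by \eqref{eq:ybound}. We conclude that $\int_\R q\dd\xi=\frac12\norm{\sum_m\kappa_m\cU_c^mR_c}_{\ell^2}^2$. The identity in \eqref{eq:g} follows by polarization, and the bound follows from \eqref{eq:qbound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:y}]
By \eqref{eq:g}, the series $\cD=\sum_k\rho_kg_k$ converges and is Lipschitz on $\cK$. Since $(g_k)$ is positive definite, the function $\hat g(c,\varphi)=\sum_kg_k(c)e^{ik\varphi}$ is non-negative, and
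\begin{equation}\label{eq:fgr}
\cD(c)=\int\hat g(c,\varphi)\,\mu(\mathrm d\varphi)\ge0 .
\end{equation}
The remaining statements are contained in Lemmas \ref{lem:y} and \ref{lem:flux}.
\end{proof}

\subsection{Positivity}\label{subsec:pos}

We compute the shift in position caused by one impurity in two ways. The two answers are incompatible if there is no radiation.

Write $PJ\one_0BU=\pi_1\partial_\xi U+\pi_2\partial_cU$ along $\xi=ct$. Define $c_1(t)$ and $\xi_1(t)$ by $\dot c_1=\pi_2$ and $\dot\xi_1=c_1+\pi_1$, with vanishing limits at $t=-\infty$. Then the full linear response $z=y+\xi_1\partial_\xi U+c_1\partial_cU$ solves
\begin{equation}\label{eq:z}
\dot z=JH''(U)z+J\one_0BU .
\end{equation}

\begin{lem}\label{lem:shift}
As $t\to\infty$, the function $c_1$ decays exponentially and $\xi_1$ converges to
\[
\Delta=\frac{b_2}2+\frac{b_1c}{2E'(c)}\frac{\mathrm d}{\mathrm dc}\Big(\frac1c\int r_c^2\dd x\Big).
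\]
\end{lem}
\begin{proof}
Let $U_0=\Phi_c(-\xi)$ be the value of the wave at the impurity. We have $\ip{\zeta_1,J\one_0BU}=-\partial_\xi h(U_0)$ and $\ip{\zeta_2,J\one_0BU}=-\partial_ch(U_0)$. The first identity in \eqref{eq:pair} and \eqref{eq:gram} therefore give
\[
c_1E'(c)/c=\ip{\zeta_1,z}=-h(U_0)/c .
\]
Hence $c_1$ decays exponentially and $\xi_1$ has a limit $\Delta$. Writing $h_{\rm tot}(c)=\int h(\Phi_c)\dd x$, the second identity in \eqref{eq:pair} yields
\begin{equation}\label{eq:Delta}
-\Delta\frac{E'(c)}c=\lim_{t\to\infty}\ip{\zeta_2,z}=\int_\R\Big[\frac{h(U_0)}c-\partial_ch(U_0)\Big]\dd t=-\Big(\frac{h_{\rm tot}}c\Big)'.
\end{equation}

It remains to evaluate the kinetic part $E_{\rm kin}=\frac12\int p_c^2\dd x$. Averaging $H(U)$ over $\xi$ shows that $E=E_{\rm kin}+\int V(r_c)\dd x$. Upon setting $(Af)(x)=\int_x^{x+1}f$, we can integrate \eqref{eq:tw} to find $-cr_c=Ap_c$ and $-cp_c=A^*V'(r_c)$. Consequently,
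\[
\frac{\mathrm d}{\mathrm dc}\int V(r_c)\dd x=\int A^*V'(r_c)\,\partial_c(-p_c/c)\dd x=E_{\rm kin}'-\frac{2E_{\rm kin}}c .
\]
This means that $E'=2c(E_{\rm kin}/c)'$. Substituting $h_{\rm tot}=\frac{b_1}2\int r_c^2+b_2E_{\rm kin}$ into \eqref{eq:Delta} gives the stated value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Suppose that $R_c=0$. Besides \eqref{eq:duh}, we then also have
\[
y=-c^{-1}\int_\xi^\infty e^{(\xi-\xi')J/c}F(\xi')\dd\xi'.
\]
The symbol of $J$ is smooth and skew-Hermitian, so $e^{tJ}$ grows at most quadratically in the norm $\norm{(1+j^2)w}_{\ell^2}$. In view of \eqref{eq:F}, this norm of $y$ is finite and tends to zero as $\xi\to\pm\infty$. We may therefore take the moments of order zero and one of $z=(z^r,z^p)$.

By \eqref{eq:z}, the sum $\sum_jz_j^p$ is constant. It vanishes at $t=-\infty$ and hence for all $t$. A summation by parts now gives
\[
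\frac{\mathrm d}{\mathrm dt}\sum_jjz_j^r=-b_2\,p_c(-ct).
\]
Since $\int p_c=-c\int r_c$, we see that $\sum_jjz_j^r\to b_2\int r_c$ as $t\to\infty$.

On the other hand, \eqref{eq:tw} shows that $\sum_jp_c(j-\xi)$ does not depend on $\xi$, and that
\[
\partial_\xi\sum_jjr_c(j-\xi)=-c^{-1}\sum_jp_c(j-\xi)=\int r_c\dd x .
\]
The definition of $z$ and Lemma \ref{lem:shift} thus imply that $\sum_jjz_j^r\to\Delta\int r_c$. We conclude that $\Delta=b_2$, which contradicts \eqref{eq:crit}.

Hence $R_c\ne0$. The function $\hat g(c,\cdot)$ is real analytic by \eqref{eq:g} and has mean $\frac12\norm{R_c}_{\ell^2}^2>0$, so it has finitely many zeros. The final claim follows from \eqref{eq:fgr}.
\end{proof}

\section{Residual}\label{sec:res}

We now turn to the nonlinear problem. We assume that $c_0$ lies in the interior of $\cK$ and fix $0<\theta<\min\cK-1$. We pick $0<\nu\le a/4$ so small that the results above apply with $\omega=2\nu$, and that
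\begin{equation}\label{eq:nu}
(e^{2\nu}-1)(c-\theta)\le2\nu c-\nu\theta,\qquad c\in\cK .
\end{equation}
We abbreviate $\norm{\cdot}_\omega=\norm{\cdot}_{\omega,\xi(t)}$ and denote the largest bond energy of $\eta=(\eta^r,\eta^p)$ by
\[
\epsilon_{\max}=\sup_j\big[\tfrac12(\eta^p_{j+1})^2+V(\eta_j^r)\big]\le H(\eta).
\]
The main result of this section does not use any statistical property of $\kappa$.

\begin{prop}\label{prop:res}
There is $K>0$ so that the following holds for all small $\sigma>0$ and all $\kappa\in[-1,1]^\Z$. There are a time $t_{\rm st}\in(0,\infty]$ and $C^1$-functions $c(t)\in\cK$ and $\xi(t)$, starting from $(c_0,0)$, so that for $0\le t\le t_{\rm st}$ the perturbation $\eta=u-U(c,\xi)$ satisfies
\begin{align}
\norm{\eta}_\nu+\norm{\eta}_{2\nu}+|\dot c|+|\dot\xi-c|&\le K\sigma,\label{eq:r1}\\
\norm{\eta-\sigma Y(c,\xi)}_{2\nu}&\le K(\sigma^2+\sigma e^{-\beta\xi}),\label{eq:r2}\\
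|H(\eta)-E(c_0)+E(c)|&\le K\sigma.\label{eq:r3}
\end{align}
Viewing $c$ as a function of $\xi$, we also have
\begin{equation}\label{eq:r4}
\Big|E(c(\xi))-E(c_0)+\sigma^2\int_0^\xi q\big(c(\xi'),\xi'\big)\dd\xi'\Big|\le K(\sigma+\sigma^3\xi).
\end{equation}
If $t_{\rm st}<\infty$, then either $c\in\partial\cK$ or $s(\epsilon_{\max})=c-\theta$ holds at $t=t_{\rm st}$.
\end{prop}

By (HV), the set $\{H\le E(c_0)+1\}$ is bounded in $\ell^2$. On bounded sets the conserved energy differs from $H$ by $O(\sigma)$. For small $\sigma$, a continuity argument hence shows that $u$ exists globally, is uniformly bounded in $\ell^2$ and satisfies
\begin{equation}\label{eq:cons}
H(u(t))=E(c_0)+O(\sigma).
\end{equation}
The vector field is linearly bounded in weighted norms on bounded subsets of $\ell^2$, so $u$ is also $C^1$ into $\ell^2_\nu\cap\ell^2_{2\nu}$.

We freeze the wave by imposing
\begin{equation}\label{eq:orth}
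\ip{\zeta_1(c,\xi),\eta}=\ip{\zeta_2(c,\xi),\eta}=0 .
\end{equation}
By \eqref{eq:gram} and the implicit function theorem, this defines $C^1$-functions $(c,\xi)$ that can be continued as long as $c\in\cK$ and $\norm{\eta}_{2\nu}$ is small. The next three lemmas assume that $\sigma$ is small and that the following working hypothesis holds on an interval $[0,T]$.

\begin{itemize}
\item[(WH)] We have \eqref{eq:orth}, $c\in\cK$, $s(\epsilon_{\max})\le c-\theta$ and $\norm{\eta}_\nu+\norm{\eta}_{2\nu}\le\sigma^{2/3}$.
\end{itemize}

In terms of
\[
N=H'(U+\eta)-H'(U)-H''(U)\eta,\qquad W=\dot c\,\partial_cU+(\dot\xi-c)\partial_\xi U,
\]
the perturbation satisfies
\begin{equation}\label{eq:eta}
\dot\eta=JH''(U)\eta+G-W,\qquad G=J\big[N+\sigma\kappa B(U+\eta)\big].
\end{equation}
Since $\eta$ is bounded, we have $|N_j|\le K|\eta_j|^2$. This gives $\norm{N}_{2\nu}\le K\norm{\eta}_\nu^2$, which is the reason for using two weights. We write
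\[
\delta=\norm{\eta}_\nu^2+\sigma\norm{\eta}_{2\nu}+\sigma^2
\]
and note that $\delta\le3\sigma^{4/3}$.

\begin{lem}\label{lem:strong}
We have $|\dot c|+|\dot\xi-c|+\norm{\eta}_{2\nu}\le K\sigma$. In addition, the identities
\begin{equation}\label{eq:W}
W=\sigma PJ\kappa BU+O(\delta),\qquad
c\,\frac{\mathrm d\eta}{\mathrm d\xi}=\cA\eta+\sigma(I-P)J\kappa BU+O(\delta)
\end{equation}
hold with errors measured in $\norm{\cdot}_{2\nu}$.
\end{lem}
\begin{proof}
Differentiating \eqref{eq:orth} and using \eqref{eq:adj}, we obtain
\[
\ip{\zeta_i,W}=\ip{\zeta_i,G}+\ip[\big]{\dot c\,\partial_c\zeta_i+(\dot\xi-c)\partial_\xi\zeta_i,\eta},\qquad i=1,2 .
\]
Since $W$ lies in the range of $P$, this means that
\[
W=PG+O\big((|\dot c|+|\dot\xi-c|)\norm{\eta}_{2\nu}\big).
\]
The norm of $W$ is comparable to $|\dot c|+|\dot\xi-c|$, and $G=\sigma J\kappa BU+O(\delta)$. Hence $|\dot c|+|\dot\xi-c|\le K\sigma$, and the first identity in \eqref{eq:W} follows.

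We substitute this identity into \eqref{eq:eta}, use $P\eta=0$ and divide by $\dot\xi=c+O(\sigma)$. This yields the second identity. Its source term is $O(\sigma)$, while $|\mathrm dc/\mathrm d\xi|\le K\sigma\le\varepsilon_0$ and $\eta(0)=0$. Proposition \ref{prop:lin} therefore gives $\norm{\eta}_{2\nu}\le K\sigma$.
\end{proof}

\begin{lem}\label{lem:weak}
We have $\norm{\eta}_\nu\le K\sigma$, and the bound \eqref{eq:r2} holds.
\end{lem}
\begin{proof}
We keep the full nonlinearity of the wake and write \eqref{eq:eta} as $\dot\eta=JH'(\eta)+\widetilde F$, with
\[
\widetilde F=J\big[H'(U+\eta)-H'(U)-H'(\eta)\big]+\sigma J\kappa B(U+\eta)-W .
\]
The bracket is bounded pointwise by $K|U_j||\eta_j|$, so its $\nu$-norm is at most $K\norm{\eta}_{2\nu}$. Lemma \ref{lem:strong} thus gives $\norm{\widetilde F}_\nu\le K\sigma$.

We apply Lemma \ref{lem:vir} with $\omega=\nu$ and $s_0=c-\theta$. Since $\eta$ is bounded and $V''>0$, the weighted energy $\mathcal N$ is comparable to $\norm{\eta}_\nu^2$. Using \eqref{eq:nu}, we find
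\[
\dot{\mathcal N}\le-(\nu\theta-K\sigma)\mathcal N+K\sigma\mathcal N^{1/2}.
\]
As $\mathcal N(0)=0$, this implies $\norm{\eta}_\nu\le K\sigma$ and hence $\delta\le K\sigma^2$.

By \eqref{eq:ybound}, both $Y$ and $\partial_cY$ are bounded in $\norm{\cdot}_{2\nu}$. Subtracting the equation for $\sigma Y$ from \eqref{eq:W}, we see that the residual $Z=\eta-\sigma Y(c,\xi)$ satisfies
\[
c\,\frac{\mathrm dZ}{\mathrm d\xi}=\cA Z-\sigma c\,\frac{\mathrm dc}{\mathrm d\xi}\,\partial_cY+O(\delta)=\cA Z+O(\sigma^2).
\]
Its initial value is $O(\sigma)$, so \eqref{eq:r2} follows from Proposition \ref{prop:lin}.
\end{proof}

The derivative $\dot c$ is of order $\sigma$, which is too large to be integrated over times of order $\sigma^{-2}$. Its leading part is however a total derivative. We remove it by passing to the corrected energy
\[
\mathcal E=E(c)+\sigma\sum_j\kappa_jh(U_j)=E(c)+O(\sigma).
\]

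\begin{lem}\label{lem:energy}
The bounds \eqref{eq:r3} and \eqref{eq:r4} hold.
\end{lem}
\begin{proof}
We have $|H(U+\eta)-H(U)-H(\eta)|\le K\sum_j|U_j||\eta_j|\le K\sigma$. Together with \eqref{eq:cons} this gives \eqref{eq:r3}.

Next, we differentiate the condition $\ip{H'(U),\eta}=0$. Using $JH'(U)=c\,\partial_\xi U$ and $\ip{H'(U),W}=E'(c)\dot c$, we obtain
\[
E'(c)\dot c=\ip{H''(U)\eta,W}-c\ip[\big]{\partial_\xi U,N+\sigma\kappa B(U+\eta)} .
\]
The correction term in $\mathcal E$ has derivative $\sigma\ip{\kappa BU,W+c\,\partial_\xi U}$. Adding the two expressions gives the exact identity
\[
\dot{\mathcal E}=\ip[\big]{H''(U)\eta+\sigma\kappa BU,W}-c\ip[\big]{\partial_\xi U,N+\sigma\kappa B\eta},
\]
in which no first order terms remain.

We now substitute $\eta=\sigma Y+Z$, $W=\sigma PJ\kappa BU+O(\sigma^2)$ and $N=\frac12H'''(U)[\eta,\eta]+O(|\eta|^3)$. Every sum contains a factor $O(e^{-a|j-\xi|})$, and $4\nu\le a$. The errors are hence bounded by a multiple of
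\[
\sigma^3+\norm{\eta}_\nu^3+\big(\sigma+\norm{\eta}_{2\nu}\big)\norm{Z}_{2\nu}.
\]
Recalling \eqref{eq:q} and dividing by $\dot\xi=c+O(\sigma)$, we arrive at
\[
\frac{\mathrm d\mathcal E}{\mathrm d\xi}=-\sigma^2q(c,\xi)+O\big(\sigma^3+\sigma^2e^{-\beta\xi}\big).
\]
An integration yields \eqref{eq:r4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Let $t_{\rm st}$ be the supremum of all $T$ for which (WH) holds on $[0,T]$. It is positive, since $\eta(0)=0$ and $s(0)=1<c_0-\theta$. The estimates \eqref{eq:r1}--\eqref{eq:r4} follow from Lemmas \ref{lem:strong}--\ref{lem:energy}. For small $\sigma$, the bound \eqref{eq:r1} strictly improves the last inequality in (WH) and allows the decomposition to be continued. A finite $t_{\rm st}$ can therefore only be caused by one of the two stated events.
\end{proof}

\section{Averaging and nonlinear stability}\label{sec:avg}

In this final section we establish Theorems \ref{thm:main} and \ref{thm:iid}. We assume (H$\kappa$), pick $0<\tau_1<\tau_2<\tau_{\max}$, and choose $\cK$ so that its interior contains $C([0,\tau_2])$. We write $L=X(\tau_2)$ and parametrize the limiting speed by distance, setting $\bar c(X(\tau))=C(\tau)$. Then
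\begin{equation}\label{eq:cbar}
E(\bar c(x))=E(c_0)-\int_0^x\cD(\bar c(x'))\dd x',\qquad 0\le x\le L .
\end{equation}
The statistics of the disorder enter only through the discrepancy
\[
\Xi_\sigma=\sigma^2\sum_{k\in\Z}e^{-\beta|k|/2}\max_{n\le L\sigma^{-2}}\Big|\sum_{m=1}^n(\kappa_m\kappa_{m+k}-\rho_k)\Big| .
\]

\begin{prop}\label{prop:avg}
There are $K_1,\delta_1>0$ so that $\sigma+\Xi_\sigma\le\delta_1$ implies
\[
|c(t)-C(\sigma^2t)|+|\sigma^2\xi(t)-X(\sigma^2t)|\le K_1(\sigma+\Xi_\sigma),\qquad 0\le t\le\min\{t_{\rm st},\tau_1\sigma^{-2}\}.
\]
\end{prop}

The function $c(\xi)$ depends on the disorder, so we first average along the deterministic curve $\bar c$.

\begin{lem}\label{lem:avg}
For $0\le\xi\le L\sigma^{-2}$ we have
\[
\sigma^2\Big|\int_0^\xi\Big[q\big(\bar c(\sigma^2\xi'),\xi'\big)-\cD\big(\bar c(\sigma^2\xi')\big)\Big]\dd\xi'\Big|\le K(\sigma^2+\Xi_\sigma).
\]
\end{lem}
\begin{proof}
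We expand $q$ in its kernel and make three replacements. First, we discard the terms with $m\notin[1,\xi]$. Second, we replace $\bar c(\sigma^2\xi')$ by $\bar c(\sigma^2m)$. Third, we extend the $\xi'$-integral to $\R$. By \eqref{eq:qbound}, the first and third steps cost $O(1)$ in total. The second costs $O(\sigma^2)$ for each of the $O(\sigma^{-2})$ values of $m$.

We also replace the integral of $\cD$ by a Riemann sum, again at a cost of $O(1)$. In view of \eqref{eq:g}, the integral in the statement thus equals
\[
\sum_{k\in\Z}\ \sum_{1\le m\le\xi}(\kappa_m\kappa_{m+k}-\rho_k)\,g_k\big(\bar c(\sigma^2m)\big)+O(1).
\]
The supremum and the total variation of $m\mapsto g_k(\bar c(\sigma^2m))$ are both $O(e^{-\beta|k|/2})$. The claim follows from a summation by parts in $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Consider times $t\le t_{\rm st}$ with $\sigma^2\xi(t)\le L$. We subtract \eqref{eq:cbar} from \eqref{eq:r4} and apply Lemma \ref{lem:avg}. Since $q$ is uniformly Lipschitz in $c$ and $E'\ne0$ on $\cK$, we obtain
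\[
|c(\xi)-\bar c(\sigma^2\xi)|\le K(\sigma+\Xi_\sigma)+K\sigma^2\int_0^\xi|c(\xi')-\bar c(\sigma^2\xi')|\dd\xi'.
\]
Gronwall's inequality gives $|c(\xi)-\bar c(\sigma^2\xi)|\le K(\sigma+\Xi_\sigma)$.

By \eqref{eq:r1}, the function $x(\tau)=\sigma^2\xi(\tau\sigma^{-2})$ now satisfies $x'=\bar c(x)+O(\sigma+\Xi_\sigma)$, while $X'=\bar c(X)$. A second application of Gronwall's inequality shows that $|x-X|\le K(\sigma+\Xi_\sigma)$ for $\tau\le\tau_1$. Since $X(\tau_1)<L$, the restriction $\sigma^2\xi\le L$ is never reached when $\delta_1$ is small. The bound on $c$ follows because $\bar c$ is Lipschitz.
\end{proof}

Conservation of energy now allows us to remove the stopping time.

\begin{lem}\label{lem:nostop}
Suppose that $\tau_1<\tau_*$. Then $\theta$ and $\delta_1$ can be chosen so that $\sigma+\Xi_\sigma\le\delta_1$ implies $t_{\rm st}>\tau_1\sigma^{-2}$.
\end{lem}
\begin{proof}
By the definition of $\tau_*$ and the continuity of $s$, we can pick $\theta>0$ with
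\[
s\big(E(c_0)-E(C(\tau))+\theta\big)\le C(\tau)-3\theta,\qquad 0\le\tau\le\tau_1 .
\]
Suppose that $t_{\rm st}\le\tau_1\sigma^{-2}$ and write $C=C(\sigma^2t_{\rm st})$. For small $\delta_1$, Proposition \ref{prop:avg} shows that $c(t_{\rm st})$ lies in the interior of $\cK$ and within distance $\theta$ of $C$. Together with \eqref{eq:r3} it also gives
\[
\epsilon_{\max}\le H(\eta)\le E(c_0)-E(C)+\theta .
\]
Hence $s(\epsilon_{\max})\le c-2\theta$ at $t=t_{\rm st}$. This contradicts the last statement of Proposition \ref{prop:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $k$, the maximum in the definition of $\Xi_\sigma$ is at most $2L\sigma^{-2}$, and it is $o(\sigma^{-2})$ by (H$\kappa$). Dominated convergence gives $\Xi_\sigma\to0$, so Lemma \ref{lem:nostop} applies for small $\sigma$. Since $\dot\xi\ge1$, items (i) and (ii) follow from Proposition \ref{prop:res}. Item (iii) follows from Proposition \ref{prop:avg}.
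\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Almost surely, (H$\kappa$) holds with $\rho_0=v$ and $\rho_k=0$ for $k\ne0$. The constants $K_1$ and $\delta_1$ therefore do not depend on the realization.

For each $k$, the sums $\sum_{m=1}^n(\kappa_m\kappa_{m+k}-\rho_k)$ form a martingale in $n$ for the filtration generated by $\{\kappa_i:i\le n+\max(k,0)\}$. Its increments are bounded by two. By the maximal Azuma--Hoeffding inequality, the maximum of its modulus over $n\le L\sigma^{-2}$ has sub-Gaussian norm at most $K\sigma^{-1}$, uniformly in $k$. The triangle inequality for this norm yields
\[
\mathbb P(\Xi_\sigma>\lambda\sigma)\le2e^{-\lambda^2/K},\qquad\lambda>0 .
\]
We take $\lambda=\vartheta/(2K_1)$ with $2K_1\le\vartheta\le K_1\delta_1/\sigma$. On the event $\Xi_\sigma\le\lambda\sigma$ we then have $\sigma+\Xi_\sigma\le\vartheta\sigma/K_1\le\delta_1$. After enlarging $K$, the statement follows from Lemma \ref{lem:nostop} and Propositions \ref{prop:res} and \ref{prop:avg}.
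\end{proof}

\end{document}
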